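\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tensor}{\mathbin{\widehat{\otimes}}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Non-approximately amenable Beurling algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghahramani, Loy and Zhang conjectured that $L^1(G,\omega)$ is not approximately amenable when $\omega(x)\omega(x^{-1})\to\infty$. We study this problem for weights bounded away from zero, which is no restriction if $G$ is amenable or discrete. We show that if $G$ is compactly generated, or is the union of an increasing sequence of compact open subgroups, then approximate amenability, pseudo-amenability and amenability of $L^1(G,\omega)$ are equivalent. This proves the conjecture, in a stronger form, for all finitely generated groups and all connected groups. We then prove the conjecture for all Abelian groups, and for arbitrary groups under a regularity condition on the weight. We also show that, on any group, a boundedly approximately amenable Beurling algebra is amenable.
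\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Throughout, $G$ is a locally compact group with identity $e$ and a fixed left Haar measure. By a \emph{weight} we mean a continuous function $\omega:G\to(0,\infty)$ with $\omega(xy)\le\omega(x)\omega(y)$ $(x,y\in G)$. The \emph{Beurling algebra} $L^1(G,\omega)$ is the convolution algebra of all $f$ for which
\[
\|f\|=\int_G|f(x)|\,\omega(x)\,dx<\infty .
\]
It has a bounded approximate identity. We put
\[
\Omega(x)=\omega(x)\omega(x^{-1}),\qquad B_L=\{x\in G:\Omega(x)\le L\}.
\]
Then $\Omega$ is a symmetric weight. We write $\Omega\to\infty$ if $G$ is not compact and every $B_L$ is compact, and we use the same notation for $\omega$. Gr{\o}nb{\ae}k \cite{Gr} proved that $L^1(G,\omega)$ is amenable exactly when $G$ is amenable and $\Omega$ is bounded.

Let $A$ be a Banach algebra. For $a\in A$ and $m$ in a Banach $A$-bimodule we write $[a,m]=a\cdot m-m\cdot a$. Following Ghahramani and Loy \cite{GL}, $A$ is \emph{approximately amenable} if every continuous derivation from $A$ into a dual bimodule is the limit of a net of inner derivations in the strong operator topology. It is \emph{boundedly approximately amenable} if this net of derivations can always be taken bounded. Following Ghahramani and Zhang \cite{GZ}, $A$ is \emph{pseudo-amenable} if it has an \emph{approximate diagonal}. This is a net $(m_i)$ in $A\tensor A$, possibly unbounded, such that
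\[
[a,m_i]\to0,\qquad \pi(m_i)a\to a\qquad(a\in A),
\]
where $\pi:A\tensor A\to A$ is the product map. An approximately amenable algebra with a bounded approximate identity is pseudo-amenable \cite[Proposition~3.2]{GZ}. (The converse, which we do not need, is the subject of \cite{GSoZ}.) Hence a Beurling algebra that is not pseudo-amenable is not approximately amenable.

For the unweighted algebra $L^1(G)$ all these properties are equivalent to amenability of $G$; see \cite[Theorem~3.2]{GL} and \cite[Proposition~4.1]{GZ}. For weighted algebras Ghahramani, Loy and Zhang proposed the following in \cite[Section~8]{GLZ}.

\begin{conjecture}\label{conj}
If $\Omega\to\infty$, then $L^1(G,\omega)$ is not approximately amenable.
\end{conjecture}

The results in this direction in \cite{GLZ,GSZ} concern the bounded variants of approximate amenability. See \cite{Z} for a survey, and \cite{OM} for pseudo-amenability of weighted semigroup algebras. As far as we know, the conjecture has been open even for $G=\bZ$. The difficulty is that an unbounded net cannot be tested on a dense subalgebra. For instance, let $\omega(n)=(1+|n|)^\alpha$ on $\bZ$ with $0<\alpha<1/2$. Then $m_N=N^{-1}\sum_{n=1}^N\delta_n\otimes\delta_{-n}$ satisfies $\pi(m_N)=\delta_0$, and $[a,m_N]\to0$ for every finitely supported $a$. An obstruction must therefore come from infinite sums, and their terms may cancel in $[a,m]$.

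Our method has a parallel in the work of Shepelska and Zhang \cite{SZ} on weak amenability. They describe derivations by functions on $G\times G$ dominated by $\omega(x)\omega(y)$. They obtain outer derivations from large functions $\psi$ whose differences $\psi(xy)-\psi(yx)$ are absorbed by this product of two weights \cite[Lemma~2.1 and Theorem~2.3]{SZ}. We work with the differences
\begin{equation}\label{diff}
\Psi(kx,y)-\Psi(x,yk),
\end{equation}
which reduce to theirs when $\Psi$ depends only on $xy$. One of the two weights absorbs the size of $k$, and the other makes the norm of $\Psi$ small. Three further ingredients have antecedents. Using differences to push a function off to infinity is the idea behind the homological criteria for non-amenability in \cite{BW,NS}. Splitting a series into its odd and even terms is a device of Dales, Loy and Zhang \cite{DLZ}, developed by Choi and Ghahramani \cite{CG}; unlike them, we use no orthogonality between the terms. Our successive approximation is in the spirit of Brown's factorization technique \cite{Br}.

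From Section~\ref{criterion} on we assume that $\omega\ge1$, unless the contrary is stated. Up to a constant factor, this means that $\omega$ is bounded away from zero. Under this assumption $\omega$ is bounded if and only if $\Omega$ is. Nothing is lost when $G$ is amenable. Indeed, by \cite[Lemma~1]{W} there is then a continuous homomorphism $\chi:G\to(0,\infty)$ with $\chi\le\omega$, and passing to $\omega/\chi$ changes neither $\Omega$ nor the isomorphism class of the algebra.

In Section~\ref{criterion} we establish a criterion that excludes approximate diagonals. In Section~\ref{generated} we deduce our main result, Theorem~\ref{main}: \emph{if $G$ is compactly generated, or is the union of an increasing sequence of compact open subgroups, then $L^1(G,\omega)$ is approximately amenable only if it is amenable.} Here $\Omega$ need not tend to infinity. In particular, on a finitely generated group there is no weight at all for which approximate amenability differs from amenability.

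In Section~\ref{quotients} we use quotient groups to prove Conjecture~\ref{conj} for every Abelian group, and for symmetric weights on discrete solvable groups.

In Section~\ref{arbitrary} we consider arbitrary groups. We prove the conjecture for a class of weights that includes the polynomial and subexponential weights of length functions. We also show that bounded approximate amenability always implies amenability.

We do not prove the conjecture in full generality. It remains open for irregular weights on non-Abelian groups not covered by Sections~\ref{generated} and~\ref{quotients}. We also do not treat weights with infimum zero on groups that are neither amenable nor discrete.

\section{A criterion ruling out approximate amenability}\label{criterion}

Write $A=L^1(G,\omega)$. We identify $X=(A\tensor A)^*$ with the space of functions $\Psi$ on $G\times G$ for which
\[
\|\Psi\|_X=\operatorname*{ess\,sup}_{x,y\in G}\frac{|\Psi(x,y)|}{\omega(x)\omega(y)}<\infty .
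\]
For $k\in G$ put $(\Psi\cdot\delta_k)(x,y)=\Psi(kx,y)$ and $(\delta_k\cdot\Psi)(x,y)=\Psi(x,yk)$. The dual module actions of $f\in A$ on $X$ are obtained by integrating these against $f(k)\,dk$. If $h$ belongs to $A$ or is a multiple of a point mass, let
\[
\partial(h,\Psi)=\Psi\cdot h-h\cdot\Psi .
\]
Thus $\partial(\delta_k,\Psi)$ is the difference (\ref{diff}), and
\begin{equation}\label{duality}
\la m,\partial(h,\Psi)\ra=\la[h,m],\Psi\ra\qquad(h\in A,\ m\in A\tensor A).
\end{equation}

Fix $a_0,\phi_0\in C_c(G)$ with $\int a_0\phi_0=1$, and define
\[
\phi(z)=\int_G\phi_0(zt)a_0(t)\,dt,\qquad \Phi(x,y)=\phi(xy).
\]
Then $\phi\in C_c(G)$ and
\begin{equation}\label{Phi}
\la m,\Phi\ra=\la\pi(m)*a_0,\phi_0\ra\qquad(m\in A\tensor A).
\end{equation}
So $\la m_i,\Phi\ra\to1$ for every approximate diagonal $(m_i)$. Our aim is to bound $\la m,\Phi\ra$ by finitely many commutators.

We need a space in which to measure errors. Call $\Psi$ \emph{uniformly continuous} if
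\[
\sup_{x,y\in G}|\Psi(sx,yt)-\Psi(x,y)|\to0\qquad\text{as } s,t\to e .
\]
Let $Y_0$ consist of the bounded uniformly continuous functions that vanish outside some set $B_L\times B_L$. Put
\[
\gamma(x,y)=\max\{\omega(x),\omega(y)\},\qquad
\|\Psi\|_Y=\sup_{x,y\in G}\frac{|\Psi(x,y)|}{\gamma(x,y)} .
\]
Let $Y$ be the closure of $Y_0$ in the Banach space of continuous functions for which this norm is finite. We have $\|\Psi\|_X\le\|\Psi\|_Y\le\|\Psi\|_\infty$.

Both actions of $\delta_k$ preserve $Y_0$ and have norm at most $\omega(k)$ for $\|\cdot\|_Y$. By uniform continuity they are strongly continuous in $k$. Hence $Y$ is a Banach $A$-bimodule which is essential on both sides. Consequently, if $(e_\alpha)$ is any bounded approximate identity of $A$, then
\begin{equation}\label{strict}
\|\partial(\delta_k*e_\alpha,\Psi)-\partial(\delta_k,\Psi)\|_Y\to0\qquad(k\in G,\ \Psi\in Y).
\end{equation}

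We shall use the following cut-off functions. Let $E\subset G\times G$ and let $U$ be a compact symmetric neighborhood of $e$. Choose a continuous $u:G\to[0,1]$ supported in $U$ with $u(e)=1$, and set
\[
\theta_E(x,y)=\sup_{(p,q)\in E}u(xp^{-1})\,u(q^{-1}y),
\]
with $\theta_\emptyset=0$. This function is uniformly continuous, takes values in $[0,1]$ and equals $1$ on $E$. It vanishes outside $\{(sp,qt):(p,q)\in E,\ s,t\in U\}$.

\begin{lemma}\label{PhiinY}
The function $\Phi$ belongs to $Y$.
\end{lemma}

\begin{proof}
Since $\phi\in C_c(G)$, the function $\Phi$ is bounded and uniformly continuous. Let $C$ be the maximum of $\omega(z^{-1})$ on the support of $\phi$. If $\Phi(x,y)\ne0$, then $\omega(x^{-1})\le C\omega(y)$ and $\omega(y^{-1})\le C\omega(x)$. So $\Omega(x)$ and $\Omega(y)$ are at most $C\gamma(x,y)^2$. For $E=B_L\times B_L$ we therefore have $\theta_E\Phi\in Y_0$ and
\[
\|\Phi-\theta_E\Phi\|_Y\le\|\phi\|_\infty(C/L)^{1/2}.
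\]
Now let $L\to\infty$.
\end{proof}

The elements $k$ in (\ref{diff}) will be far from the identity, and $\omega$ must not drop much near them. We call a subgroup $\Gamma$ of $G$, not necessarily closed, \emph{ample} if there is $c>0$ with the following property. For all $L,\Lambda\ge1$ there are $k_1,\dots,k_4\in\Gamma$ such that $\Omega(k_i)\ge\Lambda$ for each $i$ and
\begin{equation}\label{ample}
\max_{i=1,2}\frac{\omega(k_iz)}{\omega(k_i)}\ge c,\qquad
\max_{i=3,4}\frac{\omega(zk_i)}{\omega(k_i)}\ge c\qquad(z\in B_L).
\end{equation}

\begin{lemma}\label{amplelemma}
A subgroup $\Gamma$ of $G$ is ample in each of the following cases.
\begin{enumerate}
\item[(a)] For some $C$, the function $\Omega$ is unbounded on $\{k\in\Gamma:\omega(k)\le C\}$.
\item[(b)] The weight $\omega$ is unbounded and $G=\Gamma K$ for a compact set $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), take all $k_i$ equal to one element $k\in\Gamma$ with $\omega(k)\le C$ and $\Omega(k)\ge\Lambda$. As $\omega\ge1$, (\ref{ample}) holds with $c=1/C$.

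For (b), consider first $\Gamma=G$. By (a) we may assume that $\Omega$ is bounded on each set $\{\omega\le C\}$. Define
\[
t(g)=\inf_{x\in G}\max\{\omega(x),\omega(gx)\}\qquad(g\in G).
\]
Since $\Omega(g)\le\Omega(gx)\Omega(x)$ and $\Omega$ is unbounded, the function $t$ is unbounded. Choose $g$ with $t(g)\ge L\Lambda$. Then choose $k_1$ so that $k_1$ and $k_2=gk_1$ both have weight at most $2t(g)$. For each $z\in B_L$, the definition of $t(g)$ gives $i\in\{1,2\}$ with
\[
\omega(k_iz)\ge t(g)\ge\omega(k_i)/2 .
\]
For this $i$ we have $\Omega(k_i)\ge\omega(k_i)\ge t(g)/\omega(z)\ge\Lambda$. So if one of $k_1,k_2$ has $\Omega(k_i)<\Lambda$, it is never used, and we replace it by the other, whose weight is at least $t(g)$. The elements $k_3,k_4$ are found in the same way from $\inf_x\max\{\omega(x),\omega(xg)\}$. Thus $G$ is ample.

Now let $G=\Gamma K=K^{-1}\Gamma$ and $d=\sup_K\Omega$. Given $k_1,\dots,k_4\in G$ as in (\ref{ample}), there are $s_i\in K$ such that $s_1k_1$, $s_2k_2$, $k_3s_3^{-1}$, $k_4s_4^{-1}$ lie in $\Gamma$. These elements satisfy the same conditions with $c/d$ and $\Lambda/d$ in place of $c$ and $\Lambda$. Hence $\Gamma$ is ample.
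\end{proof}

The next lemma writes any element of $Y$ approximately as a sum of four differences. It is essential that the functions $\Psi_i$ are estimated in $X$, while the errors are estimated in $Y$.

\begin{lemma}\label{step}
Let $\Gamma$ be an ample subgroup and $(e_\alpha)$ a bounded approximate identity of $A$. Let $\cD$ be a linear subspace of $A$ whose closure contains $\delta_k*e_\alpha$ for all $k\in\Gamma$ and all $\alpha$. Then there is a constant $\kappa$ with the following property. For every $R\in Y$, every finite set $\cF\subset Y$ and every $\varepsilon>0$, there are $h_1,\dots,h_4\in\cD$ and $\Psi_1,\dots,\Psi_4\in Y$ such that
\begin{gather}
\|h_i\|\le\kappa,\qquad\|\Psi_i\|_X\le\kappa\|R\|_Y\qquad(1\le i\le4),\label{s1}\\
\Bigl\|R-\sum_{i=1}^4\partial(h_i,\Psi_i)\Bigr\|_Y<\varepsilon,\label{s2}\\
\|\partial(h_i,\Psi)\|_Y<\varepsilon\qquad(\Psi\in\cF,\ 1\le i\le4).\label{s3}
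\end{gather}
\end{lemma}

\begin{proof}
We first obtain these estimates with $h_i=\delta_{k_i}/\omega(k_i)$, where $k_i\in\Gamma$. For such $h_i$ we have $\|\partial(h_i,\Psi)\|_Y\le2\|\Psi\|_Y$. By density we may therefore assume that $R$ and the members of $\cF$ lie in $Y_0$. Let them all be bounded by $M$ and vanish outside $B_L\times B_L$. Take $k_1,\dots,k_4$ as in (\ref{ample}), with $\Lambda$ to be chosen later.

By (\ref{ample}), the set $B_L\times B_L$ is covered by
\begin{align*}
E_i&=\{(p,q):\omega(p)\le\omega(q),\ \omega(k_ip)\ge c\,\omega(k_i)\}\qquad(i=1,2),\\
E_i&=\{(p,q):\omega(q)\le\omega(p),\ \omega(qk_i)\ge c\,\omega(k_i)\}\qquad(i=3,4).
\end{align*}
Put $d=2\omega(e)$. Choose $U$ so small that $\omega\le d$ on $U$ and on all the sets $k_iUk_i^{-1}$ and $k_i^{-1}Uk_i$. With the corresponding cut-off functions, let
\[
R_i=R\,\theta_{E_i}\prod_{j<i}(1-\theta_{E_j}).
\]
Then $R_i\in Y_0$, $|R_i|\le|R|$ and $R=R_1+\dots+R_4$. Define
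\[
\Psi_i(x,y)=\begin{cases}\ \ \omega(k_i)\,R_i(k_i^{-1}x,y)&(i=1,2),\\ -\omega(k_i)\,R_i(x,yk_i^{-1})&(i=3,4).\end{cases}
\]

Suppose that $i\le2$ and $R_i(x,y)\ne0$. Then $x=sp$ and $y=qt$ with $(p,q)\in E_i$ and $s,t\in U$. Hence
\[
\gamma(x,y)\le d^2\omega(y),\qquad
\omega(k_ix)\ge\frac{\omega(k_ip)}{\omega(k_is^{-1}k_i^{-1})}\ge\frac cd\,\omega(k_i).
\]
It follows that
\[
\|\Psi_i\|_X=\sup_{x,y\in G}\frac{\omega(k_i)\,|R_i(x,y)|}{\omega(k_ix)\,\omega(y)}\le\frac{d^3}{c}\,\|R\|_Y .
\]
For $i=3,4$ we have in the same way $\gamma(x,y)\le d^2\omega(x)$ and $\omega(yk_i)\ge c\,\omega(k_i)/d$ wherever $R_i(x,y)\ne0$. This gives the same bound.

Next, direct substitution shows that
\[
\partial(h_i,\Psi_i)(x,y)=R_i(x,y)-R_i(k^{-1}x,yk),
\]
where $k=k_i$ for $i=1,2$ and $k=k_i^{-1}$ for $i=3,4$. If the last term is not zero, then $k^{-1}x$ and $yk$ lie in $B_L$. So $\omega(k)\le L\omega(x)$ and $\omega(k^{-1})\le L\omega(y)$, whence $\Lambda\le L^2\gamma(x,y)^2$. Therefore
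\[
\Bigl\|R-\sum_{i=1}^4\partial(h_i,\Psi_i)\Bigr\|_Y\le\frac{4LM}{\sqrt\Lambda}.
\]

Finally, let $\Psi\in\cF$. If $\Psi(k_ix,y)\ne0$, then $\omega(k_i^{-1})\le L\omega(x)$. If $\Psi(x,yk_i)\ne0$, then $\omega(k_i^{-1})\le L\omega(y)$. Thus
\[
\|\partial(h_i,\Psi)\|_Y\le\frac{2LM}{\omega(k_i)\omega(k_i^{-1})}\le\frac{2LM}{\Lambda}.
\]
So (\ref{s2}) and (\ref{s3}) hold when $\Lambda$ is large.

These are finitely many strict inequalities. By (\ref{strict}) they persist when $h_i$ is replaced by $h_i*e_\alpha$ for a suitable $\alpha$. They also persist when $h_i*e_\alpha$ is then replaced by a sufficiently close element of $\cD$. We may take $\kappa=\max\{d^3/c,\,1+\sup_\alpha\|e_\alpha\|\}$.
\end{proof}

Iterating Lemma~\ref{step} expresses $\Phi$ through infinitely many elements of $A$. The point of the following theorem is to merge them into finitely many.

\begin{theorem}\label{crit}
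Let $\Gamma$ be an ample subgroup of $G$ and $(e_\alpha)$ a bounded approximate identity of $A=L^1(G,\omega)$. Suppose that the elements $\delta_k*e_\alpha$, for all $k\in\Gamma$ and all $\alpha$, lie in the closed subalgebra generated by a finite set $S\subset A$. Then there are a finite set $F\subset A$ and a constant $C$ such that
\begin{equation}\label{final}
|\la m,\Phi\ra|\le C\sum_{a\in F}\|[a,m]\|\qquad(m\in A\tensor A).
\end{equation}
In particular, $A$ is neither pseudo-amenable nor approximately amenable.
\end{theorem}

\begin{proof}
Let $\cD$ be the algebra generated by $S$, without closure, and put $N(m)=\sum_{s\in S}\|[s,m]\|$. Since $[h*h',m]=h\cdot[h',m]+[h,m]\cdot h'$, each $h\in\cD$ admits a constant $C(h)$ with
\begin{equation}\label{control}
\|[h,m]\|\le C(h)N(m)\qquad(m\in A\tensor A).
\end{equation}

We construct $R_n\in Y$, $h_{n,i}\in\cD$ and $\Psi_{n,i}\in Y$ $(1\le i\le4)$ by induction on $n$. Congruences below are modulo $2$. By Lemma~\ref{PhiinY} we may start from $R_1=\Phi$. At the $n$th step, choose $\varepsilon_n>0$ with
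\begin{equation}\label{epsn}
\varepsilon_n\Bigl(1+\sum_{l<n}\sum_{i=1}^4C(h_{l,i})\Bigr)\le4^{-n}.
\end{equation}
Apply Lemma~\ref{step} to $R_n$, the set $\cF=\{\Psi_{l,i}:l<n,\ 1\le i\le4\}$ and $\varepsilon_n$. This gives $h_{n,i}$ and $\Psi_{n,i}$. Define
\begin{equation}\label{Rn}
R_{n+1}=R_n-\sum_{i=1}^4\ \sum_{l\le n,\ l\equiv n}2^{l-n}\,\partial(h_{n,i},\Psi_{l,i}).
\end{equation}
Using (\ref{s2}) for the terms with $l=n$ and (\ref{s3}) for the others, we get
\[
\|R_{n+1}\|_Y\le\varepsilon_n+4\varepsilon_n\sum_{j\ge1}4^{-j}\le3\varepsilon_n .
\]
Hence (\ref{s1}), applied at the next step, yields
\begin{equation}\label{small}
\|\Psi_{n+1,i}\|_X\le3\kappa\,\varepsilon_n\le3\kappa\,4^{-n}.
\end{equation}

For $1\le i\le4$ and $p\in\{0,1\}$, the series
\[
a_{i,p}=\sum_{n\equiv p}2^{-n}h_{n,i},\qquad
\Theta_{i,p}=\sum_{l\equiv p}2^{l}\,\Psi_{l,i}
\]
therefore converge absolutely in $A$ and in $X$, respectively. So
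\[
\sum_{i,p}\partial(a_{i,p},\Theta_{i,p})=\sum_{i=1}^4\ \sum_{l\equiv n}2^{l-n}\,\partial(h_{n,i},\Psi_{l,i}),
\]
with absolute convergence in $X$. By (\ref{Rn}), the terms with $l\le n$ add up to $\sum_n(R_n-R_{n+1})=\Phi$.

In each remaining term we have $n\le l-2$. Thus the constant $C(h_{n,i})$ was taken into account in the choice of $\varepsilon_{l-1}$; this is the reason for separating odd and even indices. By (\ref{duality}), (\ref{control}), (\ref{small}) and (\ref{epsn}), the value of the sum of these terms at $m$ has modulus at most
\[
\sum_{l\ge3}2^l\cdot3\kappa\,\varepsilon_{l-1}\sum_{n\le l-2}\sum_{i=1}^4C(h_{n,i})\,N(m)
\le3\kappa\sum_{l\ge3}2^l4^{1-l}\,N(m)=3\kappa N(m).
\]
Consequently,
\[
|\la m,\Phi\ra|\le\sum_{i,p}\|\Theta_{i,p}\|_X\,\|[a_{i,p},m]\|+3\kappa N(m).
\]
This is (\ref{final}), with $F$ consisting of $S$ and the eight elements $a_{i,p}$.

Along an approximate diagonal the right side of (\ref{final}) would tend to $0$, while the left side would tend to $1$ by (\ref{Phi}). Hence $A$ has no approximate diagonal.
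\end{proof}

\section{Compactly generated groups and unions of compact groups}\label{generated}

We begin by recalling how to pass to a quotient; compare \cite[Section~4]{SZ}. For a closed normal subgroup $N$ of $G$, let
\[
\hat\omega(xN)=\inf_{n\in N}\omega(xn).
\]
This function is equivalent to a weight on $G/N$, and it is continuous if $N$ is compact or open. Integration over cosets is a continuous homomorphism of $L^1(G,\omega)$ onto $L^1(G/N,\hat\omega)$ \cite[Theorem~3.7.13]{RS}. It carries an approximate diagonal to an approximate diagonal. So pseudo-amenability passes to $L^1(G/N,\hat\omega)$.

If $G$ is $\sigma$-compact, the Kakutani--Kodaira theorem \cite[Theorem~2.B.6]{CH} provides a compact normal subgroup $N$ for which $G/N$ is second countable. In this case
\begin{equation}\label{KK}
\hat\omega(xN)\le\omega(x)\le\bigl(\sup\nolimits_N\omega\bigr)\,\hat\omega(xN)\qquad(x\in G).
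\end{equation}

\begin{proposition}\label{fg}
Suppose that $G$ is $\sigma$-compact and has a finitely generated ample subgroup $\Gamma$. Then $L^1(G,\omega)$ is not pseudo-amenable.
\end{proposition}

\begin{proof}
By (\ref{KK}), the image of $\Gamma$ in the above quotient is ample. So we may assume that $G$ is second countable. Then $A=L^1(G,\omega)$ has a bounded sequential approximate identity. By Sinclair's theorem \cite[Theorem~3.1]{Si}, such an algebra contains a norm continuous semigroup $(p_t)_{t>0}$ which is bounded for $t\le1$ and is a two-sided approximate identity as $t\to0$.

Choose $M,\beta\ge0$ with $\|p_t\|\le M\exp(\beta t)$ for all $t>0$, and set
\[
r_\lambda=\int_0^\infty\exp(-\lambda t)\,p_t\,dt\qquad(\operatorname{Re}\lambda>\beta).
\]
This is an analytic function of $\lambda$, and it satisfies
\begin{equation}\label{resolvent}
r_\lambda=r_\mu+(\mu-\lambda)\,r_\mu*r_\lambda .
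\end{equation}
The elements $e_\lambda=\lambda r_\lambda$ with real $\lambda\ge\beta+1$ form a bounded approximate identity as $\lambda\to\infty$.

Fix $\mu=\beta+1$ and a finite symmetric generating set $V$ of $\Gamma$ with $e\in V$. Let $B$ be the closed subalgebra generated by $S=\{\delta_g*r_\mu:g\in V\}$. For $\lambda$ near $\mu$ we have $r_\lambda=\sum_{j\ge0}(\mu-\lambda)^jr_\mu^{j+1}\in B$. The identity theorem, applied in $A/B$, shows that $r_\lambda\in B$ for all $\lambda$. Then (\ref{resolvent}) gives $\delta_g*e_\lambda\in B$ for $g\in V$. Hence
\[
\delta_g*b=\lim_{\lambda\to\infty}(\delta_g*e_\lambda)*b\in B\qquad(g\in V,\ b\in B).
\]
So $B$ contains $\delta_k*e_\lambda$ for every $k\in\Gamma$, and Theorem~\ref{crit} applies.
\end{proof}

For unions of compact groups we use a different supply of generators. Statements like the following are well known for AF $C^*$-algebras (see, for example, \cite{T}). We include a proof that works for any norm.

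\begin{lemma}\label{AF}
Let $B$ be a Banach algebra with an increasing sequence of finite-dimensional semisimple subalgebras $B_n$ whose union is dense. Then $B$ is generated, as a Banach algebra, by three elements.
\end{lemma}

\begin{proof}
Adjoin an identity $1$ to $B$ and to each $B_n$, and put $B_0=\bC1$. It suffices to find three elements that generate the enlarged algebra together with $1$, because we may then subtract their scalar parts.

We choose inductively a set $P_n$ of minimal idempotents of $B_n$, one from each simple summand, starting with $P_0=\{1\}$. Given $P_n$, let $p$ be the sum of its members. Split each member into orthogonal minimal idempotents of $B_{n+1}$, and let $Q_{n+1}$ be the family so obtained. Since $1$ is in the linear span of $B_npB_n$, every simple summand of $B_{n+1}$ contains a member of $Q_{n+1}$. Select one from each summand to form $P_{n+1}$.

For $f\in Q_{n+1}\setminus P_{n+1}$, let $q\in P_{n+1}$ be in the same summand as $f$. Choose $v_f\in qB_{n+1}f$ and $w_f\in fB_{n+1}q$ with $w_fv_f=f$. These elements and $Q_{n+1}$ generate $pB_{n+1}p$, and $B_{n+1}$ is spanned by $B_npB_{n+1}pB_n$. So $\bigcup_nB_n$ is generated by $1$, the sets $Q_n$, and all the $v_f$ and $w_f$.

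Every member of $Q_{n+1}$ lies under a member of $P_n$. Hence the idempotents in $\bigcup_nQ_n$ commute, and those in $\bigcup_n(Q_n\setminus P_n)$ are mutually orthogonal. Enumerate $\bigcup_nQ_n$ as $g_1,g_2,\dots$ and put
\[
a=\sum_j\lambda_jg_j,\qquad b=\sum_f\mu_fv_f,\qquad b'=\sum_f\mu_fw_f .
\]
Here the coefficients are positive, $\lambda_{j+1}\le\lambda_j/5$, and the series converge absolutely.

In the commutative unital Banach algebra generated by the $g_j$, the element $a/\lambda_1-g_1$ has spectral radius at most $1/4$. So the Riesz idempotent of $a/\lambda_1$ for the circle $|\zeta-1|=1/2$ has the same Gelfand transform as $g_1$, and therefore equals $g_1$. This circle lies in the unbounded component of the resolvent set. Thus $g_1$ belongs to the closed algebra generated by $1$ and $a$. Repeating the argument with $a-\lambda_1g_1$, and so on, we recover every $g_j$. Finally, $bf=\mu_fv_f$ and $fb'=\mu_fw_f$ by orthogonality.
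\end{proof}

We also need a standard observation: every compactly generated locally compact group $H$ can be written as
\begin{equation}\label{cocompact}
H=\Gamma K,\quad\text{with $\Gamma$ a finitely generated subgroup and $K$ compact.}
\end{equation}
Indeed, let $K$ be a compact symmetric neighborhood of $e$ that generates $H$. There is a finite set $V$ with $K^2\subset VK$, and then $K^{n+1}\subset V^nK$ for all $n$.

\begin{theorem}\label{main}
Let $G$ be compactly generated, or the union of an increasing sequence of compact open subgroups. Let $\omega$ be a weight on $G$ that is bounded away from zero. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $L^1(G,\omega)$ is amenable;
\item[(ii)] $L^1(G,\omega)$ is approximately amenable;
\item[(iii)] $L^1(G,\omega)$ is pseudo-amenable;
\item[(iv)] $G$ is amenable and $\Omega$ is bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
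The implications (iv)$\Rightarrow$(i)$\Rightarrow$(ii)$\Rightarrow$(iii) follow from the results recalled in Section~\ref{Intro}. If $\omega$ is bounded, then $L^1(G,\omega)$ is isomorphic to $L^1(G)$, and (iii) implies that $G$ is amenable. It remains to show that (iii) fails when $\omega\ge1$ is unbounded.

If $G$ is compactly generated, then it has a finitely generated ample subgroup by (\ref{cocompact}) and Lemma~\ref{amplelemma}(b). So Proposition~\ref{fg} applies.

Now let $G$ be the increasing union of compact open subgroups $K_n$. By (\ref{KK}) we may assume that $G$ is second countable. Let $\mathcal T_n$ be the space of continuous functions supported in $K_n$ whose left $K_n$-translates span a finite-dimensional space. By the Peter--Weyl theorem, $\mathcal T_n$ is dense in $L^1(K_n)$ and is an algebraic direct sum of countably many full matrix algebras. Since $K_n$ has finite index in $K_{n+1}$, we have $\mathcal T_n\subset\mathcal T_{n+1}$.

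Thus $\bigcup_n\mathcal T_n$ is a dense subalgebra of $L^1(G,\omega)$ of countable dimension, and each of its finite subsets lies in a finite-dimensional semisimple subalgebra. By Lemma~\ref{AF}, $L^1(G,\omega)$ is generated by three elements. As $G$ is ample by Lemma~\ref{amplelemma}(b), Theorem~\ref{crit} applies with $\Gamma=G$.
\end{proof}

\begin{corollary}\label{allweights}
If the group $G$ in Theorem~\ref{main} is amenable or discrete, then conditions \textup{(i)--(iv)} are equivalent for every weight on $G$, bounded away from zero or not.
\end{corollary}

\begin{proof}
For amenable $G$ we normalize the weight as in Section~\ref{Intro}. For discrete $G$ it is then enough to show that (iii) forces $G$ to be amenable. Let $(m_i)$ be an approximate diagonal, and put $f_i(z)=m_i(z,z^{-1})$. Since $\Omega\ge1$, we have $f_i\in\ell^1(G)$. Also $\sum_zf_i(z)=\pi(m_i)(e)\to1$. The value of $[\delta_k,m_i]$ at $(kz,z^{-1})$ is $f_i(z)-f_i(kz)$, and $\omega(kz)\omega(z^{-1})\ge\omega(k)$. Hence
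\[
\sum_{z\in G}|f_i(z)-f_i(kz)|\le\frac{\|[\delta_k,m_i]\|}{\omega(k)}\to0\qquad(k\in G).
\]
So the functions $|f_i|/\|f_i\|_1$ satisfy Reiter's condition.
\end{proof}

\begin{example}
For no $\alpha>0$ is $\ell^1(\bZ,\omega)$ approximately amenable when $\omega(n)$ is one of
\[
(1+|n|)^\alpha,\qquad(1+\log(1+|n|))^\alpha,\qquad(1+\max\{n,0\})^\alpha,\qquad(1+\nu(n))^\alpha .
\]
Here $\nu(n)$ is the least number of terms $\pm2^j$ with sum $n$. The last weight is unbounded but is constant on the powers of $2$, so it lies outside the scope of Conjecture~\ref{conj}. Theorem~\ref{main} also covers all the polynomial type weights on the topological Heisenberg and $ax+b$ groups studied in \cite{SZ}.
\end{example}

\section{Abelian groups and solvable groups}\label{quotients}

An Abelian group need not belong to either class in Theorem~\ref{main}. However, we can look for a torsion quotient on which the weight stays unbounded. Note that a countable Abelian torsion group is the union of an increasing sequence of finite subgroups.

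\begin{theorem}\label{abelian}
Let $G$ be a locally compact Abelian group, and let $\omega$ be any weight on $G$ with $\Omega\to\infty$. Then $L^1(G,\omega)$ is neither pseudo-amenable nor approximately amenable.
\end{theorem}

\begin{proof}
Since $G$ is amenable, we may assume that $\omega\ge1$. The hypothesis implies that $G$ is $\sigma$-compact. Assume that $L^1(G,\omega)$ is pseudo-amenable.

We claim that for each compactly generated open subgroup $H$ and each $C$,
\begin{equation}\label{proper}
\{x\in H:\omega(x)\le C\}\quad\text{is compact.}
\end{equation}
Otherwise $\Omega$ is unbounded on this closed set. Write $H=\Gamma K$ as in (\ref{cocompact}). Then $\Omega$ is unbounded on $\{k\in\Gamma:\omega(k)\le C'\}$, where $C'=C\sup_K\Omega$. So $\Gamma$ is ample by Lemma~\ref{amplelemma}(a), which contradicts Proposition~\ref{fg}.

Fix such an $H$ and let $D=G/H$. This is a countable discrete group, and $\ell^1(D,\hat\omega)$ is pseudo-amenable. Apply (\ref{proper}) to the preimage of a finitely generated subgroup of $D$. We see that each such subgroup meets each set $\{\hat\omega\le C\}$ in a finite set.

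Case 1. The torsion-free rank of $D$ is infinite. Write $D$ additively, and let $x_1,x_2,\dots$ be a maximal $\bZ$-independent family. By the finiteness just noted, there are integers $M_l\ge1$ such that
\[
\hat\omega(n_1x_1+\dots+n_lx_l)\ge l\qquad\text{whenever }|n_l|\ge M_l .
\]
Let $N$ be the subgroup generated by the elements $2M_lx_l$. Then $D/N$ is a torsion group. In any element of $M_jx_j+N$, the last non-zero coefficient has some index $l\ge j$ and is a multiple of $M_l$. Hence $\hat\omega\ge j$ on this coset. So the weight induced on $D/N$ is unbounded, contrary to Theorem~\ref{main}.

Case 2. The torsion-free rank of $D$ is finite. Adjoining finitely many elements to $H$, we may assume that $D$ is a torsion group. By Theorem~\ref{main} there is $C$ with $\hat\omega<C$. Given a coset of $H$, choose $x$ in it and $x'$ in the inverse coset with $\omega(x),\omega(x')<C$. Then $xx'\in H$ and $\omega(xx')\le C^2$. By (\ref{proper}), $\omega((xx')^{-1})\le C''$ for a constant $C''$ independent of the coset. Therefore
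\[
\Omega(x)\le\omega(x)\,\omega(x')\,\omega((xx')^{-1})\le C^2C''.
\]
So every coset of $H$ meets one fixed compact set, and $D$ is finite. Then $G$ is compactly generated, and we again contradict Theorem~\ref{main}.
\end{proof}

If $\omega$ itself tends to infinity, then $\hat\omega$ is unbounded on every non-compact quotient of $G$. This is the situation of Conjecture~\ref{conj} when $\omega$ is symmetric.

\begin{corollary}
Let $G$ be a discrete solvable group and $\omega$ a weight on $G$ with $\omega\to\infty$. Then $\ell^1(G,\omega)$ is neither pseudo-amenable nor approximately amenable.
\end{corollary}

\begin{proof}
The group $G$ is countably infinite and $\omega$ is bounded away from zero. By Theorem~\ref{main}, it suffices to find an infinite quotient of $G$ that is finitely generated or locally finite.

Let $Q$ be the quotient of $G$ by the first term of its derived series that has infinite index. Then $Q$ has an Abelian normal subgroup $D$ of finite index. If $D$ is finitely generated, so is $Q$. Otherwise, let $N$ be generated by the squares of a maximal $\bZ$-independent family in $D$. Then $D/N$ is an infinite torsion group. The intersection $N'$ of the finitely many conjugates of $N$ is normal in $Q$, and $D/N'$ is again an infinite torsion group. Thus $Q/N'$ is infinite and locally finite.
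\end{proof}

\section{Arbitrary groups}\label{arbitrary}

We can dispense with all assumptions on the group if the weight is sufficiently regular. Call $\omega\ge1$ \emph{stable} if there is $c>0$ such that, for every $L$,
\[
\min\{\omega(kz),\omega(zk)\}\ge c\,\omega(k)\qquad(z\in B_L)
\]
whenever $\omega(k)$ is large enough, depending on $L$.

\begin{theorem}\label{stable}
Let $G$ be a locally compact group and $\omega\ge1$ a stable weight with $\Omega\to\infty$. Then $L^1(G,\omega)$ is neither pseudo-amenable nor approximately amenable.
\end{theorem}

\begin{proof}
The group $G$ is $\sigma$-compact, so it is the union of an increasing sequence of compactly generated open subgroups. If these are all compact, apply Theorem~\ref{main}. Otherwise, one of them is a non-compact group $H=\Gamma K$ as in (\ref{cocompact}). Then $\Omega$ is unbounded on $H$, and hence on $\Gamma$. So $\omega$ is unbounded on $\Gamma$. By stability, (\ref{ample}) holds with all $k_i$ equal to any element of $\Gamma$ of sufficiently large weight. Now apply Proposition~\ref{fg}.
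\end{proof}

\begin{example}
Suppose that $\omega\ge1$ and $\omega(xy)\le C(\omega(x)+\omega(y))$ for all $x,y\in G$. For $z\in B_L$, both $\omega(kz)$ and $\omega(zk)$ are then at least $\omega(k)/C-L$. So $\omega$ is stable. Next, let $|\cdot|$ be a continuous proper symmetric length function on a non-compact group $G$. The weights
\[
(1+|x|)^\alpha\quad(\alpha>0)\qquad\text{and}\qquad\exp(|x|^\beta)\quad(0<\beta<1)
\]
are stable, because $\omega(kz)/\omega(k)$ and $\omega(zk)/\omega(k)$ tend to $1$ as $|k|\to\infty$, uniformly for bounded $|z|$. None of the corresponding algebras is approximately amenable.
\end{example}

For bounded nets there is no need to merge infinitely many elements into finitely many, and Lemma~\ref{step} alone suffices. The following result overlaps with those of \cite{GLZ,GSZ}. It requires neither symmetry of the weight nor any condition at infinity.

\begin{theorem}
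Let $G$ be any locally compact group and $\omega$ a weight on $G$ that is bounded away from zero. If $L^1(G,\omega)$ is boundedly approximately amenable, then it is amenable.
\end{theorem}

\begin{proof}
If $\omega$ is bounded, this is the known result for $L^1(G)$. Suppose that $\omega\ge1$ is unbounded, and write $A=L^1(G,\omega)$. By Lemma~\ref{amplelemma}(b), Lemma~\ref{step} applies with $\Gamma=G$ and $\cD=A$. Apply it to $\Phi$ and then to the successive remainders, with $\varepsilon=2^{-1},2^{-2},\dots$. We obtain $h_n\in A$ and $\Psi_n\in X$ with
\[
\Phi=\sum_n\partial(h_n,\Psi_n),\qquad\sum_n\|h_n\|\,\|\Psi_n\|_X<\infty .
\]

Let $(e_\alpha)$ be a bounded approximate identity of $A$, and let $E$ be a weak$^*$ cluster point of $(e_\alpha\otimes e_\alpha)$ in $(A\tensor A)^{**}$. By (\ref{Phi}), $\la E,\Phi\ra=1$. The derivation $a\mapsto[a,E]$ takes its values in $\ker\pi^{**}$, which is the dual bimodule $(\ker\pi)^{**}$.

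By hypothesis there are a net $(N_i)$ in $\ker\pi^{**}$ and a constant $C$ such that $M_i=E-N_i$ satisfies
\[
\|[a,M_i]\|\le C\|a\|,\qquad\|[a,M_i]\|\to0\qquad(a\in A).
\]
Since $\Phi=\pi^*(\phi)$, we have $\la N_i,\Phi\ra=0$. Therefore
\[
1=\la M_i,\Phi\ra=\sum_n\la[h_n,M_i],\Psi_n\ra .
\]
Each term on the right tends to $0$ along the net, and the $n$th term is bounded by $C\|h_n\|\,\|\Psi_n\|_X$. So the sum tends to $0$, which is impossible.
\end{proof}

\end{document}
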